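\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\Toe}{\mathcal{T}}
\newcommand{\Asf}{\mathsf{A}}
\newcommand{\Bsf}{\mathsf{B}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cok}{\operatorname{cok}}
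\newcommand{\Prime}{\operatorname{Prime}_\gamma}
\newcommand{\FKR}{\operatorname{FK}_{\mathcal{R}}}
\newcommand{\FKRplus}{\operatorname{FK}^+_{\mathcal{R}}}
\newcommand{\Meq}{\sim_{M\!E}}
\newcommand{\Ceq}{\sim_{C\!E}}
\newcommand{\Peq}{\sim_{P\!E}}
\newcommand{\mv}[1]{\textup{\texttt{(#1)}}}

\title[The classification of unital graph $C^*$-algebras]
{The classification of unital graph $C^*$-algebras: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Eilers, Restorff, Ruiz and S{\o}rensen
which classifies unital graph $C^*$-algebras by ordered, reduced filtered
$K$-theory, in its geometric, strong and unital forms.

The main new ingredient is a \emph{reflection}, which negates one row of the
matrix $\Asf_E-I$ modulo the other rows. We derive from the
Brown--Douglas--Fillmore theorem for the circle that a reflection does not
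change the graph algebra. The invariance of both the Cuntz splice and the
Pulelehua move follows, without appeal to any classification or embedding
theorem for purely infinite $C^*$-algebras. The lifting and positive
factorization theorems from symbolic dynamics are replaced by two elementary
arguments with triangular integer matrices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The classification of Cuntz--Krieger algebras has always been tied to flow
equivalence of shifts of finite type. R{\o}rdam \cite{Ror95} settled the simple
case by combining a theorem of Franks \cite{Fra84} with an idea of Cuntz
\cite{Cun86} and the isomorphism $\mathcal O_2\cong\mathcal O_{2_-}$. Restorff
\cite{Res06} treated the case of finitely many ideals, using the work of Boyle
and Huang \cite{Boy02,BH03}, and S{\o}rensen \cite{Sor13} extended the method of
moves to simple unital graph algebras.

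This development was completed by Eilers, Restorff, Ruiz and S{\o}rensen
\cite{ERRS21}, who classified all unital graph $C^*$-algebras. Their result is
\emph{geometric}, in that stable isomorphism is generated by six moves on
graphs, and \emph{strong}, in that every isomorphism of the invariant lifts.
Its proof extends the theorems of Boyle and Huang to rectangular matrices. It
imports the invariance of the Cuntz splice from \cite{ERRS17} and the action of
the moves on $K$-theory from \cite{CRR17}. For the last move it uses the
Kirchberg--Phillips theorem, Kirchberg's embedding theorem, the
Elliott--Kucerovsky absorption theorem and the universal coefficient theorem.
The later refinements \cite{AER,ER} build on \cite{ERRS21}, and we know of no
other proof.

\subsection{Approach}

We keep the overall plan of \cite{Res06,ERRS21}: an isomorphism of the invariant
is lifted to an equivalence of matrices, and this equivalence is realized by
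moves. Three observations make the plan short to carry out.

The first is analytic. A loop at a regular vertex behaves like a unilateral
shift whose multiplicity $d$ is given by the other edges at that vertex. If the
relations at the other vertices provide a negative $d'$ of $d$, then the shift of
multiplicity $d'$ is unitarily equivalent, modulo compact operators, to the
\emph{adjoint} of the shift of multiplicity $d$. By a universal property we may
then replace $d$ by $d'$ in the graph. This one operation accounts for both the
Cuntz splice and the Pulelehua move.

The second concerns positivity. We attach a graph, well defined up to moves, to
integer matrices which need not be nonnegative. Invariance under a group of
matrix operations can then be checked on generators, and no factorization through
positive matrices has to be found.

The third is that matrices may then be enlarged freely, so that the lifting
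problem becomes elementary homological algebra.

\subsection{Relation to earlier work}

The theorems in Section~\ref{sec:main} are those of \cite{ERRS21}. So are the
Pulelehua move and the insight that it reverses the circle belonging to a cyclic
component. Row and column additions go back to Franks \cite{Fra84}, and their
action on $K$-theory was computed in \cite{CRR17}. The principle of transplanting
an isomorphism from a piece of a graph to the whole graph is due to Cuntz
\cite{Cun86}; see also \cite{Ror95,ERRS17}. Proposition~\ref{prop:lift} is a
stabilized form of the lifting theorems in \cite{BH03,CRR17,ERRS21}. The second
half of its proof is a version of Fitting's argument \cite{War78}, which Boyle
applies to flow equivalence in \cite{Boy24}. Section~\ref{sec:models} replaces the
factorization theorem of \cite{Boy02}, from which we take the device of restoring
positivity by adding large multiples of rows and columns. We do not reprove the
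unstabilized theorems of Boyle and Huang, since the classification does not need
them. We have not found Theorem~\ref{thm:reflection} or the construction in
Section~\ref{sec:models} in the literature.

No result of \cite{ERRS21,CRR17,Boy02,BH03} is used below, and the invariance of
the Cuntz splice is proved rather than quoted. The results we do quote are stated
in Sections~\ref{sec:prelim} and~\ref{sec:notation}.

\section{Preliminaries for the statement of the main results}\label{sec:prelim}

\subsection{Graphs, their matrices and their algebras}

All graphs $E=(E^0,E^1,r,s)$ have finitely many vertices and countably many edges.
A vertex is \emph{regular} if it emits a finite, nonzero number of edges, and
\emph{singular} otherwise. A \emph{loop} is an edge $e$ with $r(e)=s(e)$. A
\emph{return path} at $v$ is a path of positive length from $v$ to $v$ which does
not visit $v$ in between.

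Let $\Asf_E$ be the adjacency matrix, let $\Bsf_E=\Asf_E-I$, and let
$\Bsf_E^\bullet$ consist of the rows of $\Bsf_E$ at regular vertices. We write row
vectors as formal sums of vertices, and matrices act on them from the right. The
row of $\Bsf_E$ at $v$ is denoted $b_v$.

For a set $T$ of regular vertices, $C^*(E,T)$ is the universal $C^*$-algebra
generated by orthogonal projections $p_v$ and partial isometries $s_e$ with
orthogonal ranges such that $s_e^*s_e=p_{r(e)}$, $s_es_e^*\le p_{s(e)}$, and the
\emph{gap projection}
\[
q_v=p_v-\sum_{s(e)=v}s_es_e^*
\]
vanishes for $v\in T$. If $T$ contains all regular vertices this is the graph
algebra $C^*(E)$. If $T=\emptyset$ it is the Toeplitz algebra $\Toe(E)$.

\subsection{Moves on graphs}

\emph{Move equivalence} $\Meq$ is generated by graph isomorphism and the four
moves \mv{O}, \mv{I}, \mv{R}, \mv{S} of \cite[Section~3]{Sor13}. The only one we
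use directly is \emph{outsplitting}, Move~\mv{O}. Here the edges emitted by a
vertex are divided into finitely many nonempty classes, at most one of them
infinite. The vertex is replaced by one vertex for each class, and each edge into
it is replaced by one copy for each new vertex.

The \emph{Cuntz splice}, Move~\mv{C}, is allowed at a regular vertex $w$ with at
least two return paths. It adds two vertices $w_1,w_2$, each with one loop, and
one edge in each direction between $w$ and $w_1$ and between $w_1$ and $w_2$. In
the resulting graph $E_{w,-}$, the rows of $\Bsf$ at $w$, $w_1$, $w_2$ are
\begin{equation}\label{eq:splice}
b_w+w_1,\qquad w+w_2,\qquad w_1 .
\end{equation}

The \emph{Pulelehua move}, Move~\mv{P}, is allowed at a regular vertex $u$ whose
only return path is a loop, provided that $\Sigma=r(s^{-1}(u))\setminus\{u\}$ is
nonempty and consists of regular vertices with at least two return paths. One
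splices every $w\in\Sigma$, which gives a graph $E_{\Sigma,-}$, and then adds
$2\Asf_E(u,w)$ edges from $u$ to $w_2$ for every $w\in\Sigma$. The result is
called $E_{u,P}$.

Adding \mv{C} to the generators of $\Meq$ gives the relation $\Ceq$, and adding
both \mv{C} and \mv{P} gives $\Peq$.

\subsection{Reduced filtered \texorpdfstring{$K$}{K}-theory}

We identify a finite $T_0$-space $X$ with a poset whose open sets are the downward
closed sets. Put $S_x=\{y: y\le x\}$ and $R_x=\{y:y<x\}$. We say that $x$
\emph{covers} $y$ if $y$ is maximal in $R_x$. For a $C^*$-algebra $\A$ over $X$,
the invariant $\FKR(X;\A)$ of \cite[Section~3.3]{ERRS18} consists of the groups
and natural maps
\begin{gather*}
K_1(\A(\{x\}))\to K_0(\A(R_x))\to K_0(\A(S_x))\to K_0(\A(\{x\}))
   \qquad(x\in X),\\
K_0(\A(S_y))\to K_0(\A(R_x))\qquad(x\text{ covers }y).
\end{gather*}
An isomorphism of invariants is a family of group isomorphisms commuting with
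these maps. For $\FKRplus$ one also requires order isomorphisms on the
$K_0$-groups.

Let $\Prime(C^*(E))$ be the space of proper ideals which are prime among the gauge
invariant ideals. It is a finite $T_0$-space whose open sets correspond to the
gauge invariant ideals, so $C^*(E)$ is an algebra over it. Stable isomorphisms of
graph algebras preserve gauge invariant ideals, and hence induce homeomorphisms of
these spaces \cite[Section~3.1]{ERRS18}. We identify the invariants of $\A$ and
$\A\otimes\K$.

The group $K_0(C^*(E))$ is generated by the images of the groups
$K_0(C^*(E)(S_x))$. An isomorphism $\varphi$ of invariants \emph{preserves the
class of the unit} if the unique homomorphism between the $K_0$-groups of the
algebras which is compatible with $\varphi$ sends $[1]$ to $[1]$.

\section{Main results}\label{sec:main}

The following are Theorems~3.1, 3.4 and~3.5 of \cite{ERRS21}.

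\begin{theorem}\label{thm:geometric}
For graphs $E_1$ and $E_2$ with finitely many vertices, the following conditions
are equivalent.
\begin{enumerate}[(1)]
\item $E_1\Peq E_2$.
\item $C^*(E_1)\otimes\K\cong C^*(E_2)\otimes\K$.
\item For some homeomorphism identifying $\Prime(C^*(E_2))$ with
$X=\Prime(C^*(E_1))$, the invariants $\FKRplus(X;C^*(E_1))$ and
$\FKRplus(X;C^*(E_2))$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:strong}
Let $E_1$ and $E_2$ be graphs with finitely many vertices. Identify
$\Prime(C^*(E_2))$ with $X=\Prime(C^*(E_1))$ by a homeomorphism, and let
$\varphi\colon\FKRplus(X;C^*(E_1))\to\FKRplus(X;C^*(E_2))$ be an isomorphism.
\begin{enumerate}[(1)]
\item $\varphi$ is induced by an $X$-equivariant isomorphism
$C^*(E_1)\otimes\K\to C^*(E_2)\otimes\K$.
\item If $\varphi$ preserves the class of the unit, then it is induced by an
$X$-equivariant isomorphism $C^*(E_1)\to C^*(E_2)$.
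\end{enumerate}
\end{theorem}

\subsection{Strategy of proof and structure of the paper}

In Section~\ref{sec:notation} we replace graphs by block triangular matrices. The
proof then has four steps.
\begin{enumerate}[label=Step \arabic*.,leftmargin=*]
\item Reflections preserve the graph algebra (Section~\ref{sec:reflection}). This
gives the invariance of \mv{C} and \mv{P}, and we record the maps induced on
$K$-theory (Section~\ref{sec:moves}).
\item An isomorphism of the invariant comes from an equivalence $M\mapsto PMQ$ of
stabilized matrices (Section~\ref{sec:lift}).
\item Stabilizations are realized by moves, and so are equivalences whose diagonal
blocks have determinant $1$ (Section~\ref{sec:models}).
\item Reflections supply the remaining signs (Section~\ref{sec:signs}).
\end{enumerate}
The steps are put together in Section~\ref{sec:proof}.

\section{Notation and results needed for the proof}\label{sec:notation}

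\subsection{Derived moves and other quoted results}

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:moves} Move equivalent graphs have stably isomorphic algebras
(\cite{BP04}, \cite[Section~3]{Sor13}).

\item\label{F:derived} The following are move equivalences
\cite[Theorems~5.2 and~5.4]{Sor13}. \emph{Collapse}: delete a regular vertex
without a loop, replacing each path of length two through it by an edge.
\emph{Move} \mv{T}: if there are infinitely many edges from $v$ to $w$ and a path
from $w$ to $y$, add infinitely many edges from $v$ to $y$.

\item\label{F:add} Suppose there is an edge from $v$ to $w\ne v$. If $w$ is
regular, adding row $w$ of $\Bsf_E$ to row $v$ is a move equivalence. If $v$ emits
at least two edges, so is adding column $v$ to column $w$. Each amounts to a
splitting and a collapse \cite[Section~3]{ERRS17}. We call these additions
\emph{along an edge}.

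\item\label{F:unique} A $*$-homomorphism on $C^*(E)$ is injective if it is nonzero
on every $p_v$ and sends each vertex-simple cycle without an exit to an element
whose spectrum contains $\T$ \cite[Theorem~1.2]{Szy02}.

\item\label{F:brown} If $p$ is a full projection in a separable $C^*$-algebra
$\A$, then $p\otimes1$ is the range projection of an isometry in the multiplier
algebra of $\A\otimes\K$ \cite{Bro77}. So an equivariant isomorphism onto a full
corner gives an equivariant stable isomorphism with the same action on $\FKR$.

\item\label{F:cancel} Two full projections in $C^*(E)\otimes\K$ with the same
class in $K_0$ are Murray--von Neumann equivalent (\cite[Corollary~7.2]{AMP07},
together with the desingularization of \cite{DT05}).

\item\label{F:BDF} Let $S$ be the unilateral shift on $\ell^2=\ell^2(\N_0)$. Then
$S$ is unitarily equivalent to a compact perturbation of $S\oplus S\oplus S^*$.
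This is an instance of \cite{BDF73}: both operators are essentially unitary, with
essential spectrum $\T$ and index $-1$.
\end{enumerate}

\subsection{Block matrices and standard form}

Let $X$ be a finite poset in which every point has one of three \emph{types}:
purely infinite, cyclic or trivial. Points of the last two types are called
\emph{small}. An \emph{index set} is a finite set
$\Lambda=\bigsqcup_{x\in X}\Lambda_x$ of vertices with a subset $\Lambda^\reg$ of
regular vertices. We require that $\Lambda_x$ is one regular vertex if $x$ is
cyclic, is one singular vertex if $x$ is trivial, and contains a regular vertex if
$x$ is purely infinite. We write $[v]=x$ for $v\in\Lambda_x$, and we identify a
small point with its vertex.

An integer matrix whose rows and columns are partitioned over $X$ is
\emph{triangular} if its $(v,w)$ entry vanishes unless $[v]\ge[w]$. For
$Y\subseteq X$ we let $M_Y$ be the submatrix of $M$ with indices over $Y$, and
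$M_x=M_{\{x\}}$. A triangular matrix whose diagonal blocks are invertible over
$\Z$ has a triangular inverse.

\begin{definition}
A triangular $\Lambda^\reg\times\Lambda$ matrix $M$ is \emph{admissible} if, for
every cyclic $u$, we have $M(u,u)=0$ and $M(u,y)>0$ for all small $y$ covered by
$u$. It is \emph{positive} if in addition $M(v,w)>0$ whenever $[v]\ge[w]$, except
when $v=w$ is cyclic.

For admissible $M\ge0$, let $\Gamma(M)$ be the graph with vertex set $\Lambda$ and
$\Bsf^\bullet_{\Gamma(M)}=M$ in which a singular vertex $v$ emits infinitely many
edges to $w$ if $[w]<[v]$ or if $[w]=[v]$ is purely infinite, and no other edges.
We call $M$ \emph{graphic} if $\Gamma(M)$ has a path from $v$ to $w$ whenever
$[v]\ge[w]$, and no purely infinite block is a single vertex with a single loop.
\end{definition}

Positive matrices are graphic. So is any admissible matrix which dominates a
graphic one.

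\begin{lemma}\label{lem:standard}
Every graph is move equivalent to $\Gamma(M)$ for a graphic matrix $M$ over some
$X$. If every regular vertex of $E$ has a loop and the singular rows of $\Asf_E$
have entries in $\{0,\infty\}$, and if $\Bsf_E^\bullet$ is graphic over the poset
of components of $E$, then $E\Meq\Gamma(\Bsf_E^\bullet)$.
\end{lemma}

Here a \emph{component} is a class of mutually reachable vertices, and components
are ordered by reachability.

\begin{proof}
The second statement follows from Move~\mv{T}. For the first, outsplit each
infinite emitter $v$ so as to separate off the edges, if any, to vertices which
receive only finitely many edges from $v$. The singular rows of the adjacency
matrix now have entries in $\{0,\infty\}$. Next collapse regular vertices without
loops until none is left, and apply Move~\mv{T} wherever possible. These steps
preserve the property of the singular rows.

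Let $X$ be the poset of components. Call a component trivial if it has no edges,
cyclic if it is one vertex with one loop, and purely infinite otherwise. If a
purely infinite component has no regular vertex, create one by splitting off a
single loop. The graph is now $\Gamma(M)$ with $M=\Bsf^\bullet$. The matrix $M$ is
admissible because a path from $u$ to a small point $y$ covered by $u$ must
contain an edge from $u$ to $y$.
\end{proof}

Let $M$ be graphic. In $\Gamma(M)$ every hereditary set is saturated and has no
breaking vertices. By \cite{BHRS02}, the gauge invariant ideals therefore
correspond to the open subsets of $X$, each ideal being generated by the vertex
projections over that subset. Thus $\Prime(C^*(\Gamma(M)))=X$. The subquotient at
$x$ is Morita equivalent to the algebra of the subgraph on $\Lambda_x$. According
to the type of $x$, this algebra is simple and purely infinite \cite{DT05}, or
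$C(\T)$, or $\mathbb C$.

\subsection{\texorpdfstring{$K$}{K}-theory}\label{sec:K}

For admissible $M$, let $K(M)$ be the system of groups and maps
\[
\ker M_x\xrightarrow{\ \delta\ }\cok M_{R_x}\to\cok M_{S_x}\to\cok M_x,
\qquad \cok M_{S_y}\to\cok M_{R_x}\quad(x\text{ covers }y),
\]
where $\delta(a)$ is the class of $aM$. The kernel of $\delta$ is the image of the
projection $\ker M_{S_x}\to\ker M_x$. A \emph{morphism} $(U,V)\colon M\to M'$ is a
pair of triangular matrices with $MV=UM'$. It induces
$K(U,V)\colon K(M)\to K(M')$, with $U$ acting on kernels and $V$ on cokernels.

Let $M$ be graphic and $E=\Gamma(M)$. The gap projections generate an ideal $\J$
of $\Toe(E)$ with quotient $C^*(E)$. Make $\Toe(E)$ an algebra over $X$ by
assigning to each open set the ideal generated by the vertex projections over it.
For locally closed $Y\subseteq X$, the six-term sequence of the extension of
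$C^*(E)(Y)$ by $\J(Y)$ is
\[
0\to K_1(C^*(E)(Y))\to\Z^{\Lambda_Y^\reg}\xrightarrow{\,-M_Y\,}\Z^{\Lambda_Y}
\to K_0(C^*(E)(Y))\to0 .
\]
The middle groups are $K_0(\J(Y))$, with basis $[q_v]$, and $K_0(\Toe(E)(Y))$,
with basis $[p_v]$. This identifies $\FKR(X;C^*(E))$ with $K(M)$, up to a fixed
sign in $\delta$. It is the usual computation of $K$-theory for graph algebras;
see \cite[Theorem~4.1]{CET12}, which also covers $\Toe(E)$ by
\cite[Theorem~3.7]{MT04}. Naturality of the six-term sequence has two
consequences.

\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item\label{K:lift} Let $\Theta\colon\Toe(\Gamma(M'))\to\Toe(\Gamma(M))$ be an
equivariant $*$-homomorphism which maps $\J$ into $\J$. If $[\Theta(q_v)]=vU$ and
$[\Theta(p_v)]=vV$ for all $v$, then the induced map of graph algebras induces
$K(U,V)$.
\item\label{K:coord} For $T\subseteq\Lambda^\reg$, the index map at $x$ of the
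surjection $C^*(E,T)\to C^*(E)$ sends a vector in $\ker M_x$ to its coordinates
outside $T$.
\end{enumerate}

\begin{definition}
Let $M$ and $M'$ be graphic. An isomorphism $K(M)\to K(M')$ is \emph{realized} if
it is induced by an $X$-equivariant isomorphism
$C^*(\Gamma(M))\otimes\K\to C^*(\Gamma(M'))\otimes\K$ and, moreover,
$\Gamma(M)\Peq\Gamma(M')$.
\end{definition}

Compositions and inverses of realized isomorphisms are realized.

\subsection{Operations and stabilization}

An \emph{operation} is a pair $g=(P,Q)$ of invertible triangular matrices, indexed
by $\Lambda^\reg$ and $\Lambda$ respectively, with $Q_x=1$ for all small $x$. The
operations form a group acting by $gM=PMQ$. The morphism $(P^{-1},Q)$ induces an
isomorphism $K(g)\colon K(M)\to K(gM)$. The \emph{signature} of $g$ is the family
$(\det P_x,\det Q_x)_{x\in X}$, and it is \emph{trivial} if all these determinants
are $1$.

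If $M$ is admissible, $u$ is cyclic and $y$ is a small point covered by $u$, then
triangularity gives
\begin{equation}\label{eq:cover}
(gM)(u,u)=0,\qquad (gM)(u,y)=P_u\,M(u,y).
\end{equation}
So $gM$ is admissible if and only if $P_u=1$ for every cyclic $u$ which covers a
small point.

An \emph{addition} is an operation in which one matrix is $I$ and the other is
$I+\varepsilon_{vw}$, where $\varepsilon_{vw}$ is a matrix unit with $v\ne w$ and
$[v]\ge[w]$. It adds row $w$ to row $v$, or column $v$ to column $w$. Additions
take graphic matrices to graphic matrices. Since $\mathrm{SL}(n,\Z)$ is generated
by elementary matrices, the additions generate the group of operations with
trivial signature.

A \emph{stabilization} $M\oplus I$ is obtained by adding finitely many regular
vertices to purely infinite blocks. The inclusion and the projection induce
mutually inverse isomorphisms between $K(M)$ and $K(M\oplus I)$.

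\section{Reflections imply isomorphism}\label{sec:reflection}

In this section $E$ is an arbitrary graph with finitely many vertices.

\begin{definition}\label{def:reflection}
Let $v$ be a regular vertex with a loop. Let $T$ be a set of regular vertices with
loops, with $v\notin T$, and let $c_t$ be positive integers for $t\in T$. Put
\[
d=b_v,\qquad d'=\sum_{t\in T}c_tb_t-b_v .
\]
Suppose that $d'\ge0$. Suppose also that each $t\in T$ can be reached both from
the support of $d$ and from the support of $d'$ by paths, possibly of length zero,
which use no edge emitted by $v$. The graph $F$ obtained by replacing the row $d$
of $\Bsf_E$ at $v$ with $d'$ is called a \emph{reflection} of $E$ at $v$ with
respect to $T$.
\end{definition}

\begin{lemma}\label{lem:shift}
Let $H$ and $H'$ be Hilbert modules over a $C^*$-algebra. Suppose that their
identity operators are compact and that
\[
H\cong H\oplus H\oplus H',\qquad H'\cong H'\oplus H'\oplus H .
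\]
Then there is a unitary $W\colon\ell^2\otimes H'\to\ell^2\otimes H$ such that
$W(S\otimes1)W^*-S^*\otimes1$ is compact.
\end{lemma}

\begin{proof}
Consider adjointable operators on Hilbert modules up to unitary equivalence modulo
compact operators. Under direct sum the classes form a commutative semigroup, on
which taking adjoints is an additive involution. Let $\xi$ and $\eta$ be the
classes of $S\otimes1_H$ and $S\otimes1_{H'}$, and put $\zeta=\xi+\eta$. By
hypothesis,
\[
\xi+\zeta=\xi,\qquad \eta+\zeta=\eta .
\]
Since $1_H$ and $1_{H'}$ are compact, we may tensor \ref{F:BDF} with them to get
\[
\xi=2\xi+\xi^*,\qquad \eta=2\eta+\eta^* .
\]
Hence
\[
\xi=2\xi+\eta=2\xi+2\eta+\eta^*=(\xi+\zeta)+\eta+\eta^*=\zeta+\eta^* .
\]
Interchanging $\xi$ and $\eta$ and taking adjoints gives $\eta^*=\zeta^*+\xi$.
Since also $\eta^*=\eta^*+\zeta^*$, we conclude that
\[
\xi=\zeta+\eta^*=\zeta+\eta^*+\zeta^*=\xi+\zeta^*=\eta^* .
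\]
Thus $\eta=\xi^*$.
\end{proof}

\begin{theorem}\label{thm:reflection}
Let $F$ be a reflection of $E$ at $v$ with respect to $T$, and fix loops $e$ in
$E$ and $e'$ in $F$ at $v$. There is an isomorphism
\[
\Theta\colon C^*(F,T\cup\{v\})\to C^*(E,T\cup\{v\})
\]
which fixes every $p_y$ and every $s_f$ with $s(f)\ne v$, and for which
$\Theta(s_{e'})-s_e^*$ lies in the ideal generated by $\{p_y: d(y)>0\}$. It
descends to an isomorphism $C^*(F)\to C^*(E)$.
\end{theorem}

\begin{proof}
The last statement follows from the others, since $\Theta$ fixes the remaining gap
projections. If $T=\emptyset$, then $d=d'=0$ and we send $s_{e'}$ to $s_e^*$. So
assume that $T\ne\emptyset$. Then $d$ and $d'$ are nonzero.

\emph{The modules.} Let $E^\circ$ be $E$ without the edges emitted by $v$, and let
$D=C^*(E^\circ,T)$. For a vector $n\ge0$ consider the Hilbert $D$-module
$H_n=\bigoplus_y(p_yD)^{\oplus n(y)}$, whose identity operator is compact. Each
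edge $f$ of $E^\circ$ embeds $H_{r(f)}$ as an orthogonal summand of $H_{s(f)}$. So
for $t\in T$ the module $H_t$ is a summand of both $H_d$ and $H_{d'}$. The
relation $q_t=0$ gives $H_t\cong H_t\oplus H_{b_t}$. It follows that $H_d$ and
$H_{d'}$ both absorb $H_{b_t}$, and hence both absorb
$H_{\sum c_tb_t}\cong H_d\oplus H_{d'}$. Let $W$ be the unitary which
Lemma~\ref{lem:shift} provides for $H=H_d$ and $H'=H_{d'}$.

\emph{The vertex $v$ cut in two.} Let $\A_d$ be the universal $C^*$-algebra
generated by $D$, a projection $p$ orthogonal to $D$, and elements $a$ and $a_f$
for $f\in s^{-1}(v)\setminus\{e\}$, subject to
\[
a^*a=p,\qquad a_f^*a_f=p_{r(f)},\qquad aa^*+\sum_fa_fa_f^*=p .
\]
Since $H_d=\bigoplus_fp_{r(f)}D$, this algebra has a representation $\pi$ on
$D\oplus(\ell^2\otimes H_d)$. Here $D$ acts by left multiplication on the first
summand, $a$ acts as $S\otimes1$ on the second, and $a_f$ maps
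$p_{r(f)}D\subseteq D$ identically onto the $f$-th summand of
$\delta_0\otimes H_d$, where $\delta_0$ is the first basis vector of $\ell^2$.

We claim that $\pi$ is faithful. By the relations, the ideal $\I$ generated by $D$
is the closed span of the elements $\mu x\nu^*$, where $x\in D$ and each of
$\mu,\nu$ is $1_D$ or of the form $a^ia_f$ with $i\ge0$. Hence $\pi(\I)$ is the
algebra of compact operators, and $D$ is a full corner of $\I$. As $\pi$ is
faithful on $D$, it is faithful on $\I$. The quotient $\A_d/\I$ is generated by a
unitary, the image of $a$, and $S\otimes1$ has spectrum $\T$ modulo the compact
operators because $H_d\ne0$. So $\pi$ is faithful on the quotient as well, which
proves the claim.

Thus $\A_d$ is generated by the compact operators and $S\otimes1$. The same holds
for the algebra $\A_{d'}$ built from $F$, in which we write $a'$ for the generator
corresponding to $a$. Conjugation by $1\oplus W$ is therefore an isomorphism
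$\alpha\colon\A_{d'}\to\A_d$. It fixes $p$ and every element of $D$. Moreover,
$\alpha(a')-a^*$ is a compact operator on $\ell^2\otimes H_d$, so it lies in the
ideal generated by the elements $a_f$.

\emph{Gluing.} For a $C^*$-algebra $\B$, consider the pairs of $*$-homomorphisms
$\sigma\colon D\to\B$ and $\psi\colon\A_d\to M_2(\B)$ such that
\[
\psi(x)=\sigma(x)\otimes\varepsilon_{11}\quad(x\in D),\qquad
\psi(p)=\sigma(p_v)\otimes\varepsilon_{22}.
\]
For such a pair, the relations of $\A_d$ force
$\psi(a)=t_e\otimes\varepsilon_{22}$ and $\psi(a_f)=t_f\otimes\varepsilon_{21}$
for some $t_e,t_f\in\B$. They then say exactly that these elements satisfy the
Cuntz--Krieger relations for the edges emitted by $v$. So the pairs correspond
bijectively, and naturally in $\B$, to the $*$-homomorphisms
$C^*(E,T\cup\{v\})\to\B$. The same is true for $\A_{d'}$ and $F$.

The map $(\sigma,\psi)\mapsto(\sigma,\psi\circ\alpha)$ is a natural bijection from
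the pairs for $E$ to the pairs for $F$. By Yoneda's lemma it is given by
composition with an isomorphism $\Theta$, namely the image of the identity map of
$C^*(E,T\cup\{v\})$. Since $\sigma$ is unchanged, $\Theta$ fixes the generators of
$D$. The assertion about $\Theta(s_{e'})$ follows by applying $\psi$ to
$\alpha(a')-a^*$.
\end{proof}

\begin{example}
Let $E$ have vertices $u,w,y$ with $b_u=w$, $b_w=w+y$ and $b_y=0$. The reflection
at $u$ with $T=\{w\}$ and $c_w=2$ replaces $b_u$ by $w+2y$. These are the two
graphs from \cite{ERRS18} which are not related by $\Ceq$ and which led to the
introduction of Move~\mv{P}.
\end{example}

\begin{lemma}\label{lem:reflectionK}
Let $M$ and $M'$ be graphic, and let $\Gamma(M')$ be a reflection of $\Gamma(M)$
at $v$ with respect to $T$. Thus $M'=PM$, where $P=P^{-1}$ differs from $I$ only
in that its row at $v$ is $\sum c_tt-v$. Suppose that for each $x\in X$, except
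when $x=v$ is cyclic, the rows of $M_x$ indexed by vertices in $T\cup\{v\}$ are
linearly independent. Then the isomorphism in Theorem~\ref{thm:reflection} is
equivariant and induces $K(P,I)\colon K(M')\to K(M)$.
\end{lemma}

\begin{proof}
Since $\Theta$ fixes the vertex projections, it is equivariant and induces the
right maps on cokernels. If $v$ is cyclic, then $K_1$ of the subquotient at $v$ is
generated by the loop. There $\Theta$ sends the loop to its adjoint, so it induces
$-1=P_v$.

Consider any other $x$. As $\Theta$ fixes $q_y$ for $y\notin T\cup\{v\}$, it
follows from \ref{K:coord} that the induced map $\ker M'_x\to\ker M_x$ preserves
the coordinates outside $T\cup\{v\}$. So does $P_x$. By the assumed independence,
these coordinates determine a vector in $\ker M_x$.
\end{proof}

\section{Maps induced by matrix moves and the Cuntz splice}\label{sec:moves}

\subsection{Row and column additions}

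\begin{proposition}\label{prop:add}
Let $M$ be graphic. Then $M$ can be made positive by column additions, and
$K(g)\colon K(M)\to K(gM)$ is realized for every addition $g$.
\end{proposition}

\begin{proof}
Put $E=\Gamma(M)$. If $y$ is regular and there are edges $y\to v\to w$ with
$y\ne v\ne w$, then adding column $v$ to column $w$ makes the $(y,w)$ entry
positive, also when $y=w$. No entry decreases. Repeating this proves the first
statement.

Suppose next that $g$ is an addition along an edge $f$ from $v$ to $w$. Such an
addition does not change the singular rows of $\Asf_E$, so it produces the graph
$F=\Gamma(gM)$, and $F\Meq E$ by \ref{F:add}. We define
$\Theta\colon\Toe(F)\to\Toe(E)$ as follows, with the convention that generators
which are not mentioned are fixed.

For a row addition, $F$ arises by replacing $f$ with one edge $[fe]$ from $v$ to
$r(e)$ for each $e\in s^{-1}(w)$. Put $\Theta(s_{[fe]})=s_fs_e$. Then
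$\Theta(q_v)=q_v+s_fq_ws_f^*$, and the other gap projections are fixed. The
induced map $C^*(F)\to C^*(E)$ is onto, since $s_f=\sum_e(s_fs_e)s_e^*$ in
$C^*(E)$.

For a column addition, $F$ arises by deleting $f$ and adding one edge $[ef]$ from
$s(e)$ to $w$ for each $e\in r^{-1}(v)$. Put
\[
\Theta(p_v)=p_v-s_fs_f^*,\qquad \Theta(s_e)=s_e(p_v-s_fs_f^*),\qquad
\Theta(s_{[ef]})=s_es_f\qquad(e\in r^{-1}(v)).
\]
All gap projections are fixed, and $[\Theta(p_v)]=v-w$. Let $\B$ be the image of
$C^*(F)$ in $C^*(E)$. Then $C^*(E)$ is generated by $\B$ and $s_f$, where
$s_f^*s_f=p_w\in\B$ and $s_fs_f^*=1-1_\B$. Hence
$C^*(E)=\B+s_f\B+\B s_f^*+s_f\B s_f^*$, and $\B$ is a full corner. Since $v$ has a
loop or emits an edge parallel to $f$, the projections $\Theta(p_v)$ and $p_v$
generate the same ideal.

In both cases the map $C^*(F)\to C^*(E)$ is injective by \ref{F:unique}, because
the only vertex-simple cycles without exits are the loops at minimal cyclic
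points, and these are fixed. By \ref{K:lift} it induces $K(g)^{-1}$. So $K(g)$ is
realized by \ref{F:brown}.

Now let $g$ add column $v$ to column $w$, and write $C_{vw}=I+\varepsilon_{vw}$.
We use induction on the distance from $v$ to $w$, noting that additions never
increase distances. If the distance is at least two, let $y$ be the second vertex
on a shortest path. Then
\[
MC_{vy}C_{yw}=(MC_{vw})\,C_{yw}C_{vy},
\]
where the two products of elementary matrices are equal. All steps other than
$C_{vw}$ are realized by induction, so $C_{vw}$ is realized too.

Finally, let $g$ be any row addition, and let $h$ be a product of column additions
with $hM$ positive. On $hM$, the addition $g$ is along an edge. Since $gh=hg$ and
$h$ is realized on both $M$ and $gM$, it follows that $g$ is realized on $M$.
\end{proof}

\subsection{The Cuntz splice and the Pulelehua move imply stable isomorphism}

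Let $E$ be any graph and $w$ a regular vertex with at least two loops. Put
$m=b_w$, so that $m(w)\ge1$. Let $z$ be a new vertex, and write
$\tilde n=n+n(w)z$ for a row $n$. Define graphs $E^{(1)},\dots,E^{(6)}$ on
$E^0\sqcup\{z\}$ by the following rows of $\Bsf$.
\[
\begin{array}{c|c|c|c|l}
 &\text{row }w&\text{row }z&\text{other rows}&\\ \hline
E^{(1)}& z&\tilde m-z&\tilde b_y&\text{outsplit $E$, keeping only one loop at $w$}\\
E^{(2)}& z&\tilde m&\tilde b_y&\text{add row $w$ to row $z$}\\
E^{(3)}& z& m& b_y&\text{undo the addition of column $w$ to column $z$}\\
E^{(4)}& w+z& m& b_y&\text{add column $z$ to column $w$}\\
E^{(5)}& m+w+z& m& b_y&\text{add row $z$ to row $w$}\\
E^{(6)}& m+w+z& w+z& b_y&\text{reflect at $z$ with $T=\{w\}$, $c_w=1$}
\end{array}
\]
In each of these graphs, $w$ and $z$ are regular, have loops, and emit edges to
each other. So the four additions are covered by \ref{F:add}. The last step is a
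reflection because $w$ lies in the support of both $m$ and $w+z$.

On the other hand, adding row $w_1$ to row $w$ in \eqref{eq:splice} gives the rows
$m+w+w_1+w_2$, $w+w_2$ and $w_1$. This is the graph obtained from $E^{(6)}$ by
splitting off one of the two loops at $z$. Therefore
\begin{equation}\label{eq:chain}
E\Meq E^{(5)},\qquad C^*(E^{(5)})\cong C^*(E^{(6)}),\qquad E^{(6)}\Meq E_{w,-}.
\end{equation}

\begin{theorem}\label{thm:invariance}
Moves \mv{C} and \mv{P} preserve the stable isomorphism class of the graph
algebra.
\end{theorem}

\begin{proof}
Let $w$ be regular with distinct return paths $\mu$ and $\nu$. If both are loops,
the invariance of \mv{C} at $w$ follows from \eqref{eq:chain} and \ref{F:moves}.
As in \cite{ERRS15}, we reduce to this case. We may outsplit vertices other than
$w$, and we may add rows to row $w$ along edges, since these move equivalences
commute with splicing at $w$.

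Outsplit each infinite emitter on $\mu$ or $\nu$, separating the edges of these
two paths from the others. The paths lift to distinct return paths through regular
vertices. If one of them begins with an edge $f$ which is not a loop, add row
$r(f)$ to row $w$ along $f$. This replaces $f$ by the edges $[fe]$, and gives two
distinct return paths through regular vertices of smaller total length. After
finitely many steps both are loops.

For \mv{P}, take $T=\{w_1:w\in\Sigma\}$ and $c_{w_1}=2\Asf_E(u,w)$ in the graph
$E_{\Sigma,-}$. By \eqref{eq:splice},
\[
d=\sum_{w\in\Sigma}\Asf_E(u,w)\,w,\qquad
d'=\sum_{w\in\Sigma}\Asf_E(u,w)\,(w+2w_2).
\]
Both supports contain each $w\in\Sigma$, and $w$ emits an edge to $w_1$. So
$E_{u,P}$ is a reflection of $E_{\Sigma,-}$ at $u$, and
Theorem~\ref{thm:reflection} applies.
\end{proof}

\begin{proposition}\label{prop:splice}
Let $M$ be graphic, and let $w\in\Lambda_x$ be regular with $M(w,w)>0$. Form
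$M\oplus1$ with a new vertex $z$ in the block $x$. Let $h$ be the operation which
adds column $z$ to column $w$ and row $z$ to row $w$, and put
$M^\sharp=h(M\oplus1)$. Then $M^\sharp$ is graphic, and the following hold.
\begin{enumerate}[(1)]
\item The isomorphism $K(M)\to K(M\oplus1)\xrightarrow{K(h)}K(M^\sharp)$ is
realized.
\item There is an operation $g$, with signature $(-1,1)$ at $x$ and trivial
elsewhere, such that $gM^\sharp$ is graphic and
$K(g)\colon K(M^\sharp)\to K(gM^\sharp)$ is realized.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E=\Gamma(M)$ and $M^{(i)}=\Bsf^\bullet_{E^{(i)}}$. These matrices are
graphic, $M^{(6)}=M^\sharp$, and $E^{(1)}=\Gamma(M^{(1)})$. By
Lemma~\ref{lem:standard} and \eqref{eq:chain}, $\Gamma(M^{(i)})\Ceq E$ for all
$i$. The restrictions of $m$ and $m+w+z$ to the block $x$ are linearly
independent. So Lemma~\ref{lem:reflectionK} applies to $M^{(5)}$ and $M^{(6)}$,
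and this proves (2).

The steps from $M^{(1)}$ to $M^{(5)}$ are realized by
Proposition~\ref{prop:add}. For the outsplitting, let $e$ be the loop kept at $w$,
and define $\Theta\colon\Toe(E^{(1)})\to\Toe(E)$ by
\[
\Theta(p_w)=s_es_e^*,\qquad\Theta(p_z)=p_w-s_es_e^* .
\]
The two copies of an edge $f\in r^{-1}(w)$ are sent to $s_f\Theta(p_w)$ and
$s_f\Theta(p_z)$, and the other generators are fixed. The induced map of graph
algebras is clearly onto, and it is an equivariant isomorphism by \ref{F:unique}.
We have $\Theta(q_w)=0$ and $\Theta(q_z)=q_w$, while the other gap projections are
fixed. Also $[\Theta(p_w)]=w$ and $[\Theta(p_z)]=0$. By \ref{K:lift}, these
formulas give the induced map $K(M^{(1)})\to K(M)$.

Going through the table from the bottom, we obtain a realized isomorphism
$\theta\colon K(M^\sharp)\to K(M)$. On kernels, every step preserves the
coordinates outside $\{w,z\}$. On cokernels, the class of a vertex $y\in\Lambda$
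is unchanged as far as $M^{(3)}$, becomes $\tilde y$ for $M^{(2)}$ and $M^{(1)}$,
and becomes $y$ for $M$. So $\theta$ preserves those coordinates and fixes these
classes. The inverse of the map in (1) has the same two properties, and they
determine $\theta$. Indeed, the vertices in $\Lambda$ generate the cokernels, and
a vector in $\ker M_x$ is determined by its coordinates outside $w$ because
$M(w,w)\ne0$. This proves (1).
\end{proof}

\section{Lifting isomorphisms to equivalences of matrices}\label{sec:lift}

\begin{proposition}\label{prop:lift}
Let $M$ and $M'$ be admissible matrices over $X$. Let
$\varphi\colon K(M)\to K(M')$ be an isomorphism which is the identity of $\Z$ on
$\cok M_x$ for every small $x$. Then there are stabilizations of $M$ and $M'$ and
an operation $g$ such that, after relabelling the vertices within blocks,
$g(M\oplus I)=M'\oplus I$ and $K(g)=\varphi$.
\end{proposition}

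\begin{proof}
\emph{A morphism inducing $\varphi$.} For $v\in\Lambda_x$, choose a vector $vV$
supported over $S_x$ which represents the image under $\varphi$ of the class of
$v$ in $\cok M_{S_x}$. This defines a triangular matrix $V$. For $y<x$, the map
$\cok M_{S_y}\to\cok M_{R_x}$ is a composition of maps in $K(M)$, so it commutes
with $\varphi$. Hence $vV$ represents the image of the class of $v$ in every
cokernel of $K(M)$ in which $v$ occurs.

In particular, for regular $v\in\Lambda_x$ the vector $vMV$ is zero in
$\cok M'_{S_x}$. Choose $vU$ supported over $S_x$ with $vMV=vUM'$. Then $(U,V)$ is
a morphism which agrees with $\varphi$ on all cokernels.

Both $\varphi$ and $K(U,V)$ commute with $\delta$. So their difference on
$\ker M_x$ takes values in the kernel of $\delta$, which is the image of
$\ker M'_{S_x}$. The group $\ker M_x$ is free, and it is a direct summand of
$\Z^{\Lambda_x^\reg}$. The difference therefore lifts and extends to a
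homomorphism $\Z^{\Lambda_x^\reg}\to\ker M'_{S_x}$. Add this homomorphism to the
rows of $U$ in the block $x$. This changes neither $UM'$ nor the other diagonal
blocks of $U$. Doing so for every $x$, we get $K(U,V)=\varphi$. For small $x$ we
have $V_x=1$, and for cyclic $x$ we have $U_x=\pm1$.

\emph{Making the morphism onto.} Stabilize $M$ by one new vertex $\hat v$ for each
regular vertex $v$ of $M'$ in a purely infinite block. Extend $U$ and $V$ by
$\hat vU=v$ and $\hat vV=vM'$. This is a morphism $M\oplus I\to M'$ which still
induces $\varphi$. Every $U_x$ is now onto. So is every $V_x$, since its image
contains the image of $M'_x$ and maps onto $\cok M'_x$.

\emph{Making it invertible.} A surjection of finitely generated free abelian groups
splits, so its matrix can be completed to an invertible one by adjoining columns.
Do this for each diagonal block of $U$ and $V$, and extend the new columns by
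zero. No columns are needed at small points. We get invertible triangular matrices
$\bar U=(U\ \ {*})$ and $\bar V=(V\ \ {*})$, and the identity $(M\oplus I)V=UM'$
gives
\[
\bar U^{-1}(M\oplus I)\bar V=\begin{pmatrix}M'&Y\\0&Z\end{pmatrix}
\]
with $Y$ and $Z$ triangular. In these coordinates $(U,V)$ is the projection onto
$M'$, and its kernel is the map $Z$. The projection induces isomorphisms on the
kernel and the cokernel of each diagonal block, so every $Z_x$ is invertible by the
snake lemma. Replace $\bar U$ by
$\bar U\left(\begin{smallmatrix}I&Y\\0&Z\end{smallmatrix}\right)$, which is still
of the form $(U\ \ {*})$. Then $\bar U^{-1}(M\oplus I)\bar V=M'\oplus I$, and
$(\bar U,\bar V)$ followed by the projection onto $M'$ is $(U,V)$. The two
stabilizations have equally many regular vertices and equally many singular
vertices in each block, so we may identify their index sets and take
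$g=(\bar U^{-1},\bar V)$.
\end{proof}

\section{Avoiding positive factorization}\label{sec:models}

Let $M$ be admissible. Let $M^+=M\oplus I$ have exactly one new vertex $z_x$ in
each purely infinite block $x$. Define strict partial orders on the columns and on
the rows of $M^+$ by
\begin{align*}
v\succ w&\iff[v]>[w],\ \text{ or }\ [v]=[w]=x\text{ and }v=z_x\ne w,\\
v\succ' w&\iff[v]>[w],\ \text{ or }\ [v]=[w]=x\text{ and }w=z_x\ne v.
\end{align*}
Let $\mathcal N$ be the group of operations $(P,Q)$ such that $P-I$ is supported
on the pairs $v\succ'w$ and $Q-I$ is supported on the pairs $v\succ w$.

\begin{definition}
A \emph{model} of $M$ is a graphic matrix $\gamma M^+$ together with the choice of
$\gamma\in\mathcal N$. We let $\kappa_\gamma$ denote the isomorphism
$K(M)\to K(M^+)\to K(\gamma M^+)$.
\end{definition}

\begin{lemma}\label{lem:models}
Every admissible $M$ has a positive model. For any two models $\gamma M^+$ and
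$\gamma'M^+$, the isomorphism $\kappa_{\gamma'}\kappa_\gamma^{-1}$ is realized.
\end{lemma}

\begin{proof}
For all $x$ simultaneously, add row $z_x$ to every other row $v$ with $[v]\ge x$.
The column $z_x$ then has the entry $1$ in all rows over points $\ge x$, and the
columns of $M$ are unchanged. Now go through the columns in decreasing order for
$\succ$, and add to each a large multiple of the sum of the columns above it.

We claim that each column then has all the entries positive which are required to
be so in a positive matrix. The columns treated earlier are nonnegative by
induction. So it suffices to see that each required entry $(v,w)$ is positive from
the start, or that some entry $(v,w')$ with $w'\succ w$ is. If $[v]=x$ is purely
infinite, the entry $(v,z_x)$ serves for all $w$. If $v$ is cyclic, choose a point
$y\ge[w]$ covered by $v$. The entry $(v,z_y)$ serves if $y$ is purely infinite. If
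$y$ is small, the entry $(v,y)$ serves, by admissibility. This proves the first
statement.

Let $(P,Q)\in\mathcal N$. Since the diagonal entries of $Q$ are $1$, the same
procedure on columns makes $Q$ nonnegative. A nonnegative matrix $Q'$ with $Q'-I$
supported on $\succ$ is a product of matrices $I+\varepsilon_{vw}$: multiply the
factors $(I+\varepsilon_{vw})^{Q'(v,w)}$, $v\succ w$, in increasing order of $v$.
Transposing, we get the same for $P$. So for each $\beta\in\mathcal N$ there are
products of additions $\beta_1,\beta_2$ with $\beta_1\beta=\beta_2$.

Apply this to $\beta=\gamma'\gamma^{-1}$. By Proposition~\ref{prop:add},
$K(\beta_2)$ is realized on $\gamma M^+$ and $K(\beta_1)$ is realized on
$\gamma'M^+$. Hence
$\kappa_{\gamma'}\kappa_\gamma^{-1}=K(\beta_1)^{-1}K(\beta_2)$ is realized.
\end{proof}

\begin{definition}
Let $M$ and $M'$ be admissible. An isomorphism $\varphi\colon K(M)\to K(M')$ is
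\emph{good} if $\kappa_{\gamma'}\varphi\kappa_\gamma^{-1}$ is realized for some
models $\gamma M^+$ and $\gamma'(M')^+$. An operation $g$ is \emph{good on $M$} if
$gM$ is admissible and $K(g)\colon K(M)\to K(gM)$ is good.
\end{definition}

By Lemma~\ref{lem:models}, the choice of models does not matter. So compositions
and inverses of good isomorphisms are good. A relabelling of the vertices is
clearly good.

\begin{proposition}\label{prop:good}
\leavevmode
\begin{enumerate}[(1)]
\item An operation with trivial signature is good on every admissible matrix.
\item For graphic $M$ and $M'$, an isomorphism $K(M)\to K(M')$ is good if and only
if it is realized.
\item For admissible $M$, every stabilization map $K(M)\to K(M\oplus I)$ is good.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) These operations preserve admissibility, and the additions generate them as a
group. So it suffices to treat an addition $g$, given by $I+\varepsilon_{vw}$, on
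an arbitrary admissible $M$. Extend $g$ to $M^+$. It normalizes $\mathcal N$: if
$[v]>[w]$ it belongs to $\mathcal N$, and if $[v]=[w]$, then $v$ and $w$ are
incomparable and have the same relations to all other indices, for both orders.
Let $L=\gamma M^+$ be a model of $M$. Then $gL=(g\gamma g^{-1})(gM)^+$ is graphic,
so it is a model of $gM$. The isomorphism between these two models which
corresponds to $K(g)$ is $K(g)\colon K(L)\to K(gL)$. It is realized by
Proposition~\ref{prop:add}.

(2) It suffices to show that $\kappa_\gamma$ is realized when $M$ is graphic, and
it is enough to do so for one model. If $M$ is positive, apply
Proposition~\ref{prop:splice}(1) once in each purely infinite block. The
operations $h$ occurring there lie in $\mathcal N$, so this gives a model for
which $\kappa_\gamma$ is realized. In general, choose a product of additions $g$
with $gM$ positive. Then $K(g)$ is realized by Proposition~\ref{prop:add} and good
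by (1). So the claim for $gM$ implies the claim for $M$.

(3) Let $L=\gamma M^+$ be a positive model. By the proof of (2), the isomorphism
from $K(L)$ to the invariant of a model of $L$ is realized. This says that
$\kappa_\gamma\colon K(M)\to K(L)$ is good. By (1), $K(M)\to K(M^+)$ is good, and
this holds for every admissible $M$.

Now add a single vertex to some purely infinite block. The map
$K(L)\to K(L\oplus1)$ is good by Proposition~\ref{prop:splice}(1), together with
(1) and (2). By (1), so is $K(M^+)\to K(M^+\oplus1)$. Since
$M^+\oplus1=(M\oplus1)^+$, the previous paragraph shows that
$K(M)\to K(M\oplus1)$ is good. The general case follows by repetition.
\end{proof}

\section{Changing the signature}\label{sec:signs}

Two operations with the same signature differ by one with trivial signature. By
Proposition~\ref{prop:good}(1), the operations of a given signature are therefore
either all good on $M$, or none of them is. This alternative is not affected if we
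apply an operation with trivial signature to $M$. Nor is it affected by
stabilization, since by Proposition~\ref{prop:good}(3) an operation $g$ is good on
$M$ exactly when $g\oplus I$ is good on $M\oplus I$.

\begin{lemma}\label{lem:pisigns}
An operation $(P,Q)$ with $P_u=1$ for all cyclic $u$ is good on every admissible
matrix.
\end{lemma}

\begin{proof}
Let $M$ be admissible and let $x$ be purely infinite. It suffices to find good
operations on $M$ with the signatures $(-1,-1)$ and $(-1,1)$ at $x$, and trivial
elsewhere, because these signatures generate all those in question.

For the first, pass to $M\oplus1$ with a new vertex $z$ in the block $x$, and
change the sign of both row $z$ and column $z$. This fixes the matrix and induces
the identity on $K(M\oplus1)$, so it is good.

For the second, pass to a positive model $L$ of $M$ and then to $L^\sharp$. Now
apply Propositions~\ref{prop:splice}(2) and~\ref{prop:good}(2).
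\end{proof}

\begin{theorem}\label{thm:allgood}
If $g$ is an operation and both $M$ and $gM$ are admissible, then $g$ is good
on~$M$.
\end{theorem}

\begin{proof}
By \eqref{eq:cover}, $g$ can have $P_u=-1$ only at cyclic points $u$ which cover
no small point. Fix such a $u$. By Lemma~\ref{lem:pisigns}, it suffices to find on
every admissible $M$ one good operation with $P_u=-1$ and $P_{u'}=1$ for all other
cyclic $u'$. As at the beginning of this section, we may first stabilize $M$ and
apply to it any operation covered by Lemma~\ref{lem:pisigns}. In particular we may
assume that $M$ is positive.

If $u$ is minimal in $X$, then $uM=0$. The reflection at $u$ with $T=\emptyset$
does not change the graph, and by Lemma~\ref{lem:reflectionK} it gives the
required operation.

Otherwise, let $x_1,\dots,x_k$ be the points covered by $u$. They are purely
infinite. Choose regular vertices $v^i\in\Lambda_{x_i}$, and write
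$uM=d^1+\dots+d^k$ with $d^i$ supported over $S_{x_i}$. Stabilize by a new vertex
$w^i$ in each block $x_i$. For each $i$, do the following.
\begin{enumerate}[(i)]
\item Add row $w^i$ to row $u$.
\item For every $y$, subtract $d^i(y)$ times column $w^i$ from column $y$.
\item Add $c$ times row $v^i$ to row $w^i$, where $c$ exceeds all entries of $uM$.
\item Add row $w^i$ to row $v^i$.
\end{enumerate}
The resulting matrix $L$ has the rows
\[
uL=w^1+\dots+w^k,\qquad w^iL=w^i-d^i+c\,v^iM,\qquad v^iL=v^iM+w^iL,
\]
and its other rows are those of $M$. So $L\ge0$, the vertices $w^i$ and $v^i$ emit
edges to each other, and $L$ is graphic. In $E=\Gamma(L)$, the edges from $u$ other
than the loop go to the vertices $w^i$, which are regular and have two loops.
Hence Move~\mv{P} is allowed at $u$, with $\Sigma=\{w^1,\dots,w^k\}$.

Let $L^-$ and $L^P$ be the matrices $\Bsf^\bullet$ of $E_{\Sigma,-}$ and
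$E_{u,P}$. They are graphic, and by Lemma~\ref{lem:standard},
\[
\Gamma(L^-)\Meq E_{\Sigma,-}\Ceq E\Peq E_{u,P}\Meq\Gamma(L^P).
\]
As in the proof of Theorem~\ref{thm:invariance}, $\Gamma(L^P)$ is a reflection of
$\Gamma(L^-)$ at $u$ with respect to $T=\{w^1_1,\dots,w^k_1\}$. Each block contains
at most one vertex of $T$, and its row in the diagonal block is nonzero. So
Lemma~\ref{lem:reflectionK} shows that the reflection is a realized, and hence
good, operation on $L^-$. It has $P_u=-1$, and its other diagonal blocks are
identities.

It remains to see that we may replace $L$ by $L^-$. For each $w\in\Sigma$,
subtract row $w_2$ of $L^-$ from row $w$, subtract column $w_2$ from column $w$,
and interchange the rows $w_1$ and $w_2$. By \eqref{eq:splice}, this turns $L^-$
into $L\oplus I$, and it is an operation covered by Lemma~\ref{lem:pisigns}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

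\begin{proof}[Proof of Theorems~\ref{thm:geometric} and~\ref{thm:strong}]
In Theorem~\ref{thm:geometric}, (1) implies (2) by \ref{F:moves} and
Theorem~\ref{thm:invariance}. Since stable isomorphisms preserve gauge invariant
ideals, (2) implies (3). We prove that (3) implies (1) together with
Theorem~\ref{thm:strong}(1).

Let a homeomorphism and an isomorphism $\varphi$ be given. By
Lemma~\ref{lem:standard}, there are graphic matrices $M$ and $M'$ with
$E_1\Meq\Gamma(M)$ and $E_2\Meq\Gamma(M')$. Choose stable isomorphisms by
\ref{F:moves}, and transport the homeomorphism and $\varphi$ along them. We may
thus assume that $E_1=\Gamma(M)$ and $E_2=\Gamma(M')$ over the same poset $X$.

The two matrices assign the same type to each point. Indeed, $x$ is purely
infinite exactly when every element of $K_0$ at $x$ is positive, and a small point
is cyclic exactly when $K_1$ at $x$ is nonzero. At a small point the ordered group
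$K_0$ is $(\Z,\N_0)$, so $\varphi$ is the identity on it.

By Proposition~\ref{prop:lift}, $\varphi$ is a composition of a stabilization map,
a map $K(g)$ between admissible matrices, a relabelling, and the inverse of a
stabilization map. These are good by Proposition~\ref{prop:good}(3) and
Theorem~\ref{thm:allgood}. So $\varphi$ is good, and it is realized by
Proposition~\ref{prop:good}(2). That is, $E_1\Peq E_2$, and $\varphi$ is induced
by an equivariant stable isomorphism.

For Theorem~\ref{thm:strong}(2), return to the original graphs, and let
$\Phi\colon C^*(E_1)\otimes\K\to C^*(E_2)\otimes\K$ be an equivariant isomorphism
inducing $\varphi$. The map $K_0(\Phi)$ is compatible with $\varphi$, so it sends
$[1]$ to $[1]$. By \ref{F:cancel}, there is $y\in C^*(E_2)\otimes\K$ with
$y^*y=\Phi(1\otimes\varepsilon_{11})$ and $yy^*=1\otimes\varepsilon_{11}$. Then
$a\mapsto y\,\Phi(a\otimes\varepsilon_{11})\,y^*$ is an equivariant isomorphism
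from $C^*(E_1)$ onto $C^*(E_2)\otimes\varepsilon_{11}$. Conjugation by $y$ does not
change the maps induced on the $K$-theory of subquotients, so this isomorphism
induces $\varphi$.
\end{proof}

\begin{remark}
In the proof that (3) implies (1), Move~\mv{P} occurs only in
Theorem~\ref{thm:allgood}, and only at a cyclic point which is not minimal and
covers no small point. If $X$ has no such point, then $\Peq$ may be replaced by
$\Ceq$ in Theorem~\ref{thm:geometric}. This is so, for instance, under
Condition~(K), when there are no cyclic points at all; compare
\cite[Corollaries~3.2 and~3.3]{ERRS21}.
\end{remark}

\end{document}
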